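# The error of geometric planted matching in every dimension and at every noise level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider matching $n$ standard Gaussian points in $\mathbb R^d$ to a shuffled copy corrupted by Gaussian noise of variance $\sigma^2$. Kunisky and Niles-Weed found the polynomial error rate of the maximum likelihood estimator (MLE) below a threshold on $\sigma$, and conjectured that for $d\gtrsim\log n$ the error is linear above it. We find the rate for all sequences $d(n)$ and $\sigma(n)$, and prove that no estimator has a smaller one. When $d\sim a\log n$, the rate remains below $1$ past their threshold. It is continuous there if $a\le 1/(2\log\frac{1+\sqrt5}{2})$, and otherwise jumps to exactly $1/2$. Our formula also describes the inside of this jump. Away from the jump, we determine the number of errors up to constant factors in every dimension, and show that the MLE is optimal up to constant factors.

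## 1 Introduction

Two snapshots of a cloud of identical moving particles do not show which particle went where. Motivated by this tracking problem [1], Kunisky and Niles-Weed [8] studied the following model. Draw $x_1,\dots,x_n\sim\mathcal N(0,I_d)$ and $z_1,\dots,z_n\sim\mathcal N(0,\sigma^2I_d)$ independently, and let $y_i=x_i+z_i$. We see the $x_i$ in order and the $y_i$ in a uniformly random order. The task is to estimate the position $\pi^\star(i)$ of each $y_i$.

**Maximum likelihood estimation.** The MLE $\widehat\pi$ is the matching with the least total squared distance. Its set of errors is $\mathcal E=\{i:\widehat\pi(i)\ne\pi^\star(i)\}$, and its *polynomial error rate* is $\log(1\vee|\mathcal E|)/\log n$. For $d\sim a\log n$ and constant $\sigma$, Theorem 1.2 of [8] shows that this rate tends to $(2-\frac a2\log(1+\sigma^{-2}))^+$, provided that
$$\sigma^2<\frac1{(2e^{1/a}-1)^2-1}.\tag{1}$$
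Their Theorems 1.1 and 1.3 treat lower and higher dimensions. Beyond (1), the expected number of long augmenting cycles diverges, and their Conjecture 1.4 predicts $\Omega(n)$ errors. This paper determines what happens there.

**Related work.** The location of the recovery thresholds is now understood. To first order, perfect recovery requires the mutual information of a pair to exceed $2\log n$ [3], and strong recovery ($o(n)$ errors) requires it to exceed $\log n$ [11, 12, 13]. Wang, Wu, Xu and Yolou [11] proved the low-dimensional part of the conjecture.

Less is known about the number of errors. The closest work is that of Dai, Cullina and Kiyavash [4, 5]. They state that the MLE attains the strong recovery threshold, contrary to the conjecture. They also give an elliptic curve for the error rate between the two thresholds, along with converse bounds. That curve requires vanishing correlation in each coordinate, and hence $d\gg\log n$. Schwengber and Oliveira [9] show that the MLE is optimal up to constants for fixed $d$, and up to $e^{O(d)}$ for $d\ll\log n$. To our knowledge, the following were open:

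- the rate beyond (1) when $d\asymp\log n$;
- the behavior inside the jump of the rate;
- the order of the error when $d\to\infty$.

### 1.1 Notation

Limits are taken as $n\to\infty$, with $d$ and $\sigma$ depending arbitrarily on $n$. "With high probability" (w.h.p.) means with probability $1-o(1)$. An *estimator* is a permutation-valued function of the data; it may be randomized and may depend on $\sigma$. We write $z^\pm$ for positive and negative parts, and $L=\log n$. Define $\theta>0$ by $\sinh\theta=1/\sigma$, and put
$$c=\cosh\theta=\sqrt{1+\sigma^{-2}},\qquad b=n^{1/d},\qquad \lambda=\Big(\frac{2b}{1+c}\Big)^d,\qquad N_2=\frac{n^2}{c^d}.$$
The threshold (1) corresponds to $\lambda=1$, and the strong recovery threshold to $c=b$. Between them lies the *intermediate range* $b<c<2b-1$. In that range, define $\phi_*>\delta_*>0$ by
$$\phi_*+\delta_*=\theta,\qquad \cosh\phi_*\cosh\delta_*=b.$$
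Equivalently, $\cosh(\phi_*-\delta_*)=2b-c$.

### 1.2 Main Results

In the intermediate range, let
$$N_\infty=\cosh^d(\phi_*)\,\exp\left(-\pi\sqrt{\frac{d\,(1-1/c)}{2\log\lambda}}\right),$$
and let $N_\infty=0$ if $\lambda\le1$. Define $\gamma_n$ by $n^{\gamma_n}=\max\{1,N_2,N_\infty\}$ if $c>b$, and by $\gamma_n=1$ if $c\le b$.

**Theorem 1.1 (Polynomial error rate).** *For all sequences $d(n)$ and $\sigma(n)$,*
$$\frac{\log(1\vee|\mathcal E|)}{\log n}-\gamma_n\to0\quad\text{in probability.}$$
*Moreover, for every $\epsilon>0$, every estimator has polynomial error rate at least $\gamma_n-\epsilon$ w.h.p.*

Substituting $d\sim a\log n$ completes Theorem 1.2 of [8].

**Corollary 1.2 (Logarithmic regime).** *Let $d\sim a\log n$, let $\sigma$ be constant, and write $\bar b=e^{1/a}$. The polynomial error rate of the MLE has the following limits in probability.*

1. *If $c>2\bar b-1$, the limit is $(2-a\log c)^+$.*
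2. *If $\bar b<c<2\bar b-1$, the limit is*
$$\max\left\{2-a\log c,\ \ a\log\frac{\sqrt{(c+1)(2\bar b-c+1)}+\sqrt{(c-1)(2\bar b-c-1)}}2\right\}<1.$$
3. *If $c\le\bar b$, the limit is $1$.*

Thus Part 2 of Conjecture 1.4 in [8] fails for every $a$. As $c\uparrow2\bar b-1$, the second term of the maximum tends to $1/2$. This exceeds the limit of the first term exactly when
$$a>a_0:=\frac1{2\log\frac{1+\sqrt5}2}\approx1.039 .$$
So the rate jumps to $1/2$ at the threshold (1) if $a>a_0$, and is continuous there otherwise.

If $d\gg\log n$ and $\sigma^2=d/(s\log n)$ with $2<s<4$, then $\gamma_n\to\frac12+\frac14\sqrt{s(4-s)}$. This is the elliptic curve of [4, 5]. Theorem 1.1 also resolves its jump at $s=4$: if $\lambda=1+\ell/\log n$ with $\ell>0$, the rate tends to $(\frac12-\pi/\sqrt\ell)^+$.

Away from the jump we can be more precise. Call a sequence of parameters *critical* if
$$\log\lambda=o(\log n)\qquad\text{and}\qquad\liminf d/\log n\ge a_0 .$$
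Let $p$ be the probability that exchanging the partners of two given points increases the likelihood, and put $m_2=n^2p$. When $c>b$, we will see that $m_2\asymp N_2\sqrt{(1+\sigma^2)/d}$. In the intermediate range, let
$$m_\infty=\cosh^d(\phi_*)\,\big(1+\sqrt d\tanh\delta_*\big)^{-\sinh\theta/\sinh(\phi_*-\delta_*)},$$
and let $m_\infty=0$ if $\lambda\le1$. Set $m=m_2+m_\infty$ if $c>b$, and $m=n$ otherwise.

**Theorem 1.3 (Order of the error).** *Suppose the parameters have no critical subsequence.*

1. *(Upper bound) $\mathbb E|\mathcal E|=O(m)$.*
2. *(Optimality) If $m\to\infty$, then for any $f(n)\to\infty$, every estimator makes at least $m/f(n)$ errors w.h.p. In particular, its expected number of errors is $\Omega(m)$.*
3. *(Leading constant) If $c>b$, $1\ll m_2\ll n$ and $m_\infty=o(m_2)$, then $|\mathcal E|/m_2\to1$ in probability.*

This reveals a transition in low dimension too. If $1\ll d\ll\log n$ and $\sigma=sn^{-1/d}$ with $0<s<1$, then
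$$(|\mathcal E|/n)^{1/d}\to\max\big\{s,\sqrt{(2s-1)^+}/s\big\}\quad\text{in probability.}$$
The second term takes over at $s\approx0.544$.

### 1.3 Proof Techniques

A planted pair has correlation $\tanh\theta$, but about $n\cosh^{-d}(\theta-\phi)$ pairs look as though their correlation were only $\tanh\phi$. At that correlation, one can match about $\cosh^d\phi$ points. These two numbers agree at $\phi_*$, which explains the new term.

For the lower bound, we reveal everything except these unlucky pairs. Wang and Hu [12] use rare subpopulations in this way to rule out perfect recovery from several views. For the upper bound, we pay for each unlucky pair only once, a principle found in [4, 5]. We implement it by truncating weights and cutting the cycles of $\widehat\pi$ into paths. The paths are counted by a transfer operator, extending the spectral calculations of [2, 8].

Inside the jump, the log-likelihood along a path behaves like a Brownian motion, and the relevant paths stay in a strip. This picture comes from work on minimum mean-weight cycles [6] and on planted matchings with independent weights [7, 10].

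### 1.4 Open Questions

1. What is the leading constant of $|\mathcal E|$ when $m_\infty$ dominates?
2. What is the order of $|\mathcal E|$ along critical sequences? There we determine it only up to a factor $n^{o(1)}$.

## 2 Preliminaries

### 2.1 Exponential Tilts

We multiply every $x_i$ by $\sqrt c$ and every $y_i$ by $\sqrt c\tanh\theta$, which does not change the optimal assignment. The pairs are then i.i.d. with density
$$P(x,y)=(2\pi)^{-d}\exp\big(\sinh\theta\,\langle x,y\rangle-\tfrac c2(|x|^2+|y|^2)\big).$$
A *split* is a decomposition $\theta=\phi+\delta$ with $\phi\ge\delta\ge0$. Given a split, define
$$\beta=\tanh\phi+\tanh\delta,\qquad \alpha=\frac{\tanh\delta}\beta,\qquad \Delta=\alpha\beta\sqrt d,$$
$$w(x,y)=\sinh\theta\,\big(\langle x,y\rangle-\tfrac12\tanh\phi\,(|x|^2+|y|^2)\big).$$
Note that $1-2\alpha=\sinh(\phi-\delta)/\sinh\theta$ and $\beta\ge\tanh\theta$. Let $\nu=\mathcal N(0,\frac{\cosh\phi}{\cosh\delta}I_d)$. Let $Q$ be the Gaussian law of a pair with marginals $\nu$ and correlation $\tanh\phi$ in each coordinate.

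**Proposition 2.1.** *We have*
$$\frac{dP}{dQ}=\frac{e^{\alpha w}}{\cosh^d\delta},\qquad \frac{dQ}{d(\nu\otimes\nu)}=\cosh^d\phi\;e^{(1-\alpha)w}.$$
*Under $Q$, the variable $w/(\beta\sqrt d)$ has characteristic function $(1+\xi^2/d)^{-d/2}$. Its density is therefore bounded uniformly in $d\ge2$, and converges uniformly to the standard normal density as $d\to\infty$.*

*Proof.* The density of $Q$ is
$$(2\pi)^{-d}\cosh^d\delta\,\exp\big(\cosh\delta\,[\sinh\phi\,\langle x,y\rangle-\tfrac12\cosh\phi\,(|x|^2+|y|^2)]\big).$$
Both identities follow from the addition formulas, since $\alpha\sinh\theta=\sinh\delta\cosh\phi$. In the coordinates $x\pm y$, the variable $w$ is $\beta/2$ times a difference of independent $\chi^2_d$ variables. Fourier inversion gives the last statement. ∎

For a *shift* $t\in\mathbb R$, put $u=w+t$ and $T^2=ne^{-t}(\cosh\phi/\cosh\delta)^d$. Then
$$n\,dP=T^2e^{u}\,d\nu\,d\nu.\tag{2}$$

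We also write
$$q=\cosh\tfrac\theta2,\qquad r=\tanh\tfrac\theta2,\qquad N_0=q^d=\sqrt{n/\lambda},\qquad D=\sqrt d\tanh\theta.$$
Thus $D^2=d(1-c^{-2})\asymp d\wedge\log(c^d)$.

In the intermediate range, let $\alpha_*$ and $\Delta_*$ belong to the split $(\phi_*,\delta_*)$, and put $\psi=\phi_*-\delta_*$. Then $\lambda^{1/d}=1+r^2\frac{\cosh\psi-1}{c-1}$. The fraction lies between $(1-2\alpha_*)^2$ and $1-2\alpha_*$, because
$$\cosh z-1=\frac{\sinh^2z}{\cosh z+1}=\sinh z\,\tanh\frac z2 .$$
Since also $dr^2\le\log(n/\lambda)$, we obtain
$$\tfrac12(1-2\alpha_*)^2dr^2\le\log\lambda\le(1-2\alpha_*)(d\wedge L).\tag{3}$$

### 2.2 Paths and Cycles

Write $w_{ij}=w(x_i,y_j)$, and define $u_{ij}$ likewise. When analyzing the MLE we take $\pi^\star$ to be the identity. A *path* is a sequence $(i_1,\dots,i_k)$ of $k\ge1$ distinct indices. Its *links* are the pairs $(x_{i_{s+1}},y_{i_s})$, and its *gain* is
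$$G=\sum_{s<k}w_{i_{s+1}i_s}-\sum_{s\le k}w_{i_si_s}.$$
Adding the link $(x_{i_1},y_{i_k})$ closes the path into a cycle with gain $G^\circ=G+w_{i_1i_k}$. For every split, $G^\circ$ is the log-likelihood ratio of that cycle against the identity. The cycle is *augmenting* if $G^\circ\ge0$.

Every cycle of $\widehat\pi$ is augmenting. Hence, if $\mathcal E_3$ is the set of indices in cycles of $\widehat\pi$ of length at least $3$,
$$\mathbb E|\mathcal E|\le m_2+\mathbb E|\mathcal E_3|.\tag{4}$$

We regard kernels as operators on $L^2(\nu)$, and their powers are operator powers. For the *balanced* split $\phi=\delta$, the measure $\nu$ is standard Gaussian and $K=N_0e^{w/2}$ is the Mehler kernel. This is the transition density of $z\mapsto rz+\sqrt{1-r^2}\,g$, with $g$ standard Gaussian. It satisfies $\|K\|=1$ and $\operatorname{Tr}K^j=(1-r^j)^{-d}$.

For any split and shift, let $A=Te^{u/2}$. By (2), $A$ is unitarily equivalent to the kernel $\sqrt{nP(x,y)}$ on $L^2(dx)$, and hence to $\sqrt\lambda K$. Therefore
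$$\|A\|^2=\lambda,\qquad N_k:=\operatorname{Tr}A^{2k}=\lambda^k(1-r^{2k})^{-d}\quad(k\ge2).$$
This agrees with the earlier definition of $N_2$, and
$$\frac{N_3}{N_2}=\lambda\Big(1-\frac{r^4}{1+r^2+r^4}\Big)^d=\Big(\frac{4bc}{1+3c^2}\Big)^d.\tag{5}$$

We quote two estimates.

**Proposition 2.2** ([8, Propositions 4.3 and 4.5]). *If $\sigma^2\le d/40$, then $m_2\ge N_2/(1000D)$. For every $\sigma$, the transpositions $(1\,2)$ and $(2\,3)$ are both augmenting with probability at most $N_3/n^3$.*

The condition $\sigma^2\le d/40$ holds eventually whenever $c^d\to\infty$.

## 3 Upper Bounds and the Truncated First Moment

### 3.1 Counting Augmenting Cycles

The first lemma recovers a factor $D$ that a Chernoff bound loses.

**Lemma 3.1.** *There is a kernel $\widetilde A\ge0$ with $\|\widetilde A\|_{\rm HS}\|A^2\|_{\rm HS}\lesssim N_2/D$ such that, for all $x,x'\in\mathbb R^d$ and $z\in\mathbb R$,*
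$$\int T^2e^{u(x,y)}\big(z+u(x',y)-u(x,y)\big)^+\nu(dy)\le e^{z/2}\widetilde A(x,x').$$

*Proof.* Let $Z=z+u(x',y)-u(x,y)$ and $g(s)=s^+e^{-s/2}$, so that $g\le1$ and $\int g=4$. The integrand equals $e^{z/2}A(x,y)A(x',y)g(Z)$.

The measure $A(x,y)A(x',y)\nu(dy)$ is $A^2(x,x')$ times a Gaussian law with covariance $I_d/c$. Under that law, $Z$ is Gaussian with variance $\tau^2=\sinh^2\theta\,|x-x'|^2/c$. We may therefore take $\widetilde A(x,x')=A^2(x,x')\min(1,2/\tau)$.

Next, $(A^2(x,x'))^2\,\nu(dx)\nu(dx')$ equals $n^2e^{-\tau^2/4}$ times the law of $(x_1,x_2)$, under which $\tau^2\sim2\sinh^2\theta\,\chi^2_d$. This measure has mass $N_2$, and after normalization $\tau^2\sim2\tanh^2\theta\,\chi^2_d$. Since $\mathbb E[1/\chi_d^2]=1/(d-2)$, we get $\|\widetilde A\|_{\rm HS}^2\lesssim N_2/D^2$ for $d\ge3$. For $d\le2$, the same bound follows from $\widetilde A\le A^2$. ∎

**Corollary 3.2.** *If $c^d\to\infty$, then $m_2\asymp N_2/D$. If also $\lambda\le1/2$, then $\mathbb E|\mathcal E_3|\lesssim\lambda m_2$.*

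*Proof.* Use $\mathbf 1\{G^\circ\ge0\}\le(G^\circ+1)^+$, apply (2), and integrate over $y_1$ by Lemma 3.1. For $k\ge2$, this gives
$$n^k\,\mathbb P[(1,\dots,k)\text{ is augmenting}]\lesssim\operatorname{Tr}(\widetilde AA^{2k-2})\lesssim\lambda^{k-2}N_2/D.$$
The case $k=2$ and Proposition 2.2 give the first claim. Summing over $k\ge3$ gives the second. ∎

### 3.2 Beyond the First Moment Threshold

Given a split, let $s^2=\cosh\phi/\cosh\delta$. Define $\mathcal O=\{x:|x|^2\ge s^2d/2\}$ if $d\ge100L$, and $\mathcal O=\mathbb R^d$ otherwise. We have $s^2\le c$ and $\mathbb P[\chi_d^2\le d/2]\le e^{-d/16}$. So all $2n$ points lie in $\mathcal O$, except with probability at most $n^{-2}$.

**Lemma 3.3.** *Suppose $d\ge3$, $c\ge b$ and $x\in\mathcal O$. Under $Q$, the conditional density of $w$ given $x$ is $O(1/(\beta\sqrt d))$.*

*Proof.* Put $\rho=\tanh\phi$. Up to an additive constant, $w/\beta$ has the conditional law of $\sqrt{1-\rho^2}\,\langle x/s,g\rangle-\frac\rho2|g|^2$, with $g$ standard Gaussian. Its characteristic function has modulus
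$$(1+\rho^2\xi^2)^{-d/4}\exp\left(-\frac{(1-\rho^2)|x/s|^2\xi^2}{2(1+\rho^2\xi^2)}\right).$$
If $d\ge100L$, this is at most $(1+\xi^2)^{-d/4}$, by the inequality $e^{-z}\le(1+z)^{-1}$. If $d<100L$, then $c\ge e^{1/100}$, so $\rho\gtrsim1$. In both cases the modulus has integral $O(d^{-1/2})$. ∎

**Proposition 3.4.** *Let $d\ge3$ and $\epsilon,\kappa\in(0,\frac12]$. Take a split with $\cosh\phi\cosh\delta\ge b$ and $0<\alpha\le\frac12-\epsilon$. For large $n$,*
$$\mathbb E|\mathcal E_3|\le C\kappa\,m_2+C_{\epsilon,\kappa}\cosh^d(\phi)\,\Delta^{-1/(1-2\alpha)}+\frac1n,$$
*where $C$ is an absolute constant.*

*Proof.* The hypothesis implies $c\ge b$. At an additive cost of $1/n$, we work on the event that all points lie in $\mathcal O$. Let $h=1/\alpha$; the shift $t$ is chosen at the end.

Call a link *strong* if $u+h\ge0$ on it. For a path or cycle, let $Z$ be the sum of $u+h$ over its links, minus the sum of $u_{ii}^+$ over its indices. An augmenting cycle $\mathcal C$ satisfies
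$$h|\mathcal C|\le\sum_{i\in\mathcal C}u_{ii}^-+Z(\mathcal C).$$
Deleting the links that are not strong can only increase the right side. It either leaves $\mathcal C$ intact or cuts it into paths. Hence
$$h|\mathcal E_3|\le\sum_{i=1}^nu_{ii}^-+\sum_{\rm paths}Z^++\sum_{\rm cycles}Z^+.\tag{6}$$
Here the sums run over all paths, and all cycles of length at least $3$, whose links are all strong.

Define $J=T\min(e^u,e^{u/2})$ on $\mathcal O^2$, and $J=0$ elsewhere. On $\mathcal O^2$,
$$Te^{u-u^+/2}=J,\qquad Te^{(u+h)/2}\mathbf 1\{u+h\ge0\}\le e^hJ.$$
Suppose for now that $e^{2h}\|J\|^2\le\kappa$. By (2) and $Z^+\le e^{Z/2}$, the expected contribution to (6) of paths with $k$ indices is at most
$$Te^{h(k-1)}\langle1,J^{2k-1}1\rangle\le T\|J\|\kappa^{k-1}.$$
For a $k$-cycle, we enlarge $Z$ by replacing $u_{ii}^+$ with $u_{ii}$ at the first two indices, and drop the constraints on the first two links. By Lemma 3.1, the expected contribution of $k$-cycles is then at most
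$$e^{h}\operatorname{Tr}\big(\widetilde AA^2(e^hJ^2)^{k-2}\big)\lesssim\kappa^{k-2}m_2\qquad(k\ge3).$$
Summing over $k$ gives
$$\mathbb E|\mathcal E_3|\le\alpha n\,\mathbb Eu_{11}^-+2T\|J\|+C\kappa m_2+1/n.\tag{7}$$

It remains to estimate the first two terms. The hypothesis on the split gives $T\le e^{-t/2}\cosh^d\phi$. The Schur test, Proposition 2.1 and Lemma 3.3 give
$$\|J\|\le\sup_x\int J(x,y)\,\nu(dy)\le e^{(1/2-\alpha)t}\sup_{x\in\mathcal O}\mathbb E_Q\big[e^{\alpha u}\wedge e^{-(1/2-\alpha)u}\,\big|\,x\big]\le\frac{C_\epsilon\,e^{(1/2-\alpha)t}}\Delta .$$
Proposition 2.1 also gives
$$\alpha n\,\mathbb Eu_{11}^-\le\alpha e^{-\alpha t}\cosh^d\phi\;\mathbb E_Q[e^{\alpha u}u^-]\lesssim\frac{e^{-\alpha t}\cosh^d\phi}\Delta .$$
Both terms are therefore $O_\epsilon(e^{-\alpha t}\cosh^d\phi/\Delta)$.

Choose $t$ so that $C_\epsilon e^{(1/2-\alpha)t}/\Delta=\sqrt\kappa\,e^{-h}$. Then $e^{2h}\|J\|^2\le\kappa$, as we supposed. Since $\alpha h=1$, we also have $e^{-\alpha t}\le C_{\epsilon,\kappa}\Delta^{-2\alpha/(1-2\alpha)}$. Substituting into (7) finishes the proof. ∎

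## 4 Lower Bounds for Every Estimator

### 4.1 Unlucky Pairs

**Lemma 4.1.** *Take any split and shift, and let $\mu=nP[u\le0]$. If $\mu\to\infty$ and $\mu\ge10T$, then every estimator makes at least $\mu/4$ errors w.h.p.*

*Proof.* Condition on $U=\{i:u_{ii}\le0\}$, which has size $k\ge\mu/2$ w.h.p. Fix $S\subseteq U$ of size $j=\lceil k/2\rceil$, and condition further on the pairs outside $S$ and their positions.

By (2), the pairs in $S$ are i.i.d. with density at most $T^2/\mu$ relative to $\nu\otimes\nu$. Their second coordinates fill the remaining positions in uniformly random order. If these pairs had law $\nu\otimes\nu$, an estimator would be correct on all of $S$ with probability at most $1/j!$. The true probability is thus at most $(T^2/\mu)^j/j!$.

There are at most $4^j$ choices of $S$, and $j\ge\mu/4$. The probability of being correct on at least half of $U$ is therefore at most $(16eT^2/\mu^2)^j\le2^{-j}$. ∎

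**Proposition 4.2.** *In the intermediate range, suppose $d\to\infty$, $\limsup\alpha_*<\frac12$ and $m_\infty\to\infty$. Then every estimator makes $\Omega(m_\infty)$ errors w.h.p.*

*Proof.* Use the split $(\phi_*,\delta_*)$. Define $t$ by $e^{(1/2-\alpha)t}=C(1+\Delta)$, for a large constant $C$. Then $T=e^{-t/2}\cosh^d\phi\asymp m_\infty$.

Since $\beta\sqrt d\ge D\vee\Delta$ and $D\to\infty$, we have $t=o(\beta\sqrt d)$. By Proposition 2.1, the $Q$-density of $u$ on $[-\beta\sqrt d,0]$ is eventually at least $1/(5\beta\sqrt d)$. Hence
$$\mu=e^{-\alpha t}\cosh^d\phi\;\mathbb E_Q[e^{\alpha u}\mathbf 1\{u\le0\}]\ge\frac{e^{-\alpha t}\cosh^d\phi}{5(1+\Delta)}=\frac{CT}5 .$$
Take $C=50$ and apply Lemma 4.1. ∎

### 4.2 Disjoint Augmenting Cycles

**Lemma 4.3.** *Let $M\to\infty$ be deterministic. If there are $M$ disjoint augmenting cycles w.h.p., then every estimator makes at least $M/4$ errors w.h.p.*

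*Proof.* View permutations as perfect matchings of the complete bipartite graph. An augmenting cycle of a matching is an alternating cycle whose flip does not decrease the likelihood. Condition on the data and on the estimate $\widetilde\pi$.

If $\pi^\star$ has $M$ disjoint augmenting cycles and differs from $\widetilde\pi$ in fewer than $M/4$ places, then $\widetilde\pi$ has at least $3M/4$ disjoint augmenting cycles. So we may assume that $\widetilde\pi$ has such a family, and we fix one.

Call two matchings equivalent if they differ by flipping some cycles of this family. Condition on the class of $\pi^\star$. A cycle of the family that is not alternating for this class contains an error. The other cycles are independent under the posterior, and each is in the state opposite to $\widetilde\pi$ with probability at least $1/2$. Thus the number of errors dominates $\mathrm{Bin}(\lceil3M/4\rceil,\frac12)$, which exceeds $M/4$ w.h.p. ∎

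To find disjoint cycles we use a weighted form of the Caro–Wei bound. Turán's theorem plays a similar role for transpositions in [11].

**Lemma 4.4.** *Let $k=o(\sqrt n)$, and let $\Phi\ge0$ be a function of $k$ pairs with mean $1$ under $P^{\otimes k}$. Write $\Phi_I$ for its value on a path $I$ with $k$ indices. Let $M$ be the largest number of disjoint such paths with $\Phi_I>0$. Put*
$$Y=n^{-k}\sum_{I\text{ meeting }[k]}\Phi_I,$$
*and let $\mathbb E^\Phi$ denote expectation tilted by $\Phi_{(1,\dots,k)}$. Then*
$$\mathbb EM\ge(1-o(1))\,\mathbb E^\Phi[1/Y],\qquad \operatorname{Var}M\le k\,\mathbb EM.$$

*Proof.* Give each path an independent exponential clock of rate $\Phi_I$. Keep a path if its clock rings first among all paths meeting it. The kept paths are disjoint, and $I$ is kept with probability $\Phi_I/\sum_{I'\text{ meeting }I}\Phi_{I'}$. Summing over $I$ and using symmetry gives the first bound.

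Deleting one index lowers $M$ by at most $1$, and it lowers $M$ for at most $kM$ indices. The Efron–Stein inequality gives the second bound. ∎

**Proposition 4.5.**

*(a) If $m_2\wedge(m_2^2/N_3)\to\infty$, then every estimator makes $\Omega(m_2\wedge(m_2^2/N_3))$ errors w.h.p.*

*(b) If $m_2\to\infty$ and $N_3+\mathbb E|\mathcal E_3|=o(m_2)$, then $|\mathcal E|/m_2\to1$ in probability.*

*Proof.* For (a), take $k=2$ and $\Phi=\mathbf 1\{G^\circ\ge0\}/p$. Proposition 2.2 gives $\mathbb E^\Phi Y\le2/m_2+4N_3/m_2^2$. Now apply Lemma 4.4, the inequalities of Jensen and Chebyshev, and Lemma 4.3.

For (b), let $X$ count the augmenting transpositions. Then $\mathbb EX\sim m_2/2$ and $\operatorname{Var}X\le m_2+N_3$, so $2X/m_2\to1$ in probability. The bound $|\mathcal E|\le2X+|\mathcal E_3|$ gives one direction.

For the other, only $o(m_2)$ augmenting transpositions, in expectation, meet another one or meet $\mathcal E_3$. Consider any remaining one. Almost surely its gain is positive, so $\widehat\pi$ does not fix both of its indices. It therefore meets a transposition of $\widehat\pi$, and must equal it. ∎

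## 5 The Critical Window

In this section the sequence is critical and the split is balanced. Then $\theta$ is bounded, $r$ is bounded away from $1$, $d\theta^2\asymp L$, and $N_0=n^{1/2+o(1)}$. Passing to a subsequence, we assume that
$$\frac{4d(1-1/c)}L\to v\in(0,\infty),\qquad L\log\lambda\to\ell\in[-\infty,\infty].$$
For a constant $\omega>0$, define
$$W=\omega L,\qquad \Gamma=\frac{\pi^2v}{2\omega^2},\qquad H=N_0e^{-W/2},\qquad R=(1-r^4)^{-d}=\frac{N_2}{\lambda^2}.$$

### 5.1 A Brownian Limit

Let $\mathbb Q$ be the law under which $x_1,y_1,x_2,y_2,\dots$ is the stationary Markov chain with kernel $K$. If $G$ is the gain of $(1,\dots,k)$, Proposition 2.1 gives, on the first $k$ pairs,
$$n^k\,dP^{\otimes k}=\lambda^kN_0\,e^{-G/2}\,d\mathbb Q.\tag{8}$$
Define *heights* along this path by
$$S_1=0,\qquad S_i'=S_i-w_{ii},\qquad S_{i+1}=S_i'+w_{i+1,i}.$$
The subpath from $i$ to $j$ has gain $S_j'-S_i$. Heights along other paths are defined in the same way.

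Let $\mathcal B=\{|x|^2\le C_0d\}$ and $\mathcal S=\{\,||x|-\sqrt d|\le L^{1/4}\}\subset\mathcal B$, where $C_0$ is a large constant. In the original model, w.h.p.,
$$\text{all }2n\text{ points lie in }\mathcal B\quad\text{and}\quad\max_{i,j}|w_{ij}|\le C_0L.\tag{9}$$
Both statements follow from Bernstein's inequality. For the second, note that $w_{ij}$ is a sum of $d$ independent terms, each with mean $O(\theta^2)$ and subexponential norm $O(\theta)$.

The explicit form of the Mehler kernel gives $|\log K^j|=O(dr^j)=O(Lr^{j-2})$ on $\mathcal B^2$. Hence
$$K^j=1+o(1)\quad\text{uniformly on }\mathcal B^2\text{ and in }j\ge L.\tag{10}$$

**Lemma 5.1.** *Fix $\tau>0$. Run the chain for $\lceil\tau L\rceil$ pairs, either in stationarity or from a preceding point $y_0\in\mathcal S$. Uniformly in $y_0$, w.h.p. all points lie in $\mathcal S$ and $|w|\le L^{0.9}$ at all consecutive points. Moreover, with time and height divided by $L$, the process $(S_i)$ converges in law to Brownian motion with variance $v$ per unit time.*

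*Proof.* First assume stationarity. Each weight has fourth moment $O(L^2)$ by Proposition 2.1, so a union bound controls the weights. By Gaussian concentration, all norms are within $\log L$ of $\sqrt d$ w.h.p.

Write $S_{i+1}-S_i=\zeta_i+\kappa(|x_{i+1}|^2-|x_i|^2)$, where $\kappa=\frac12\sinh\theta\,(\tanh\theta-r)$ and
$$\zeta_i=\sinh\theta\,\big\langle x_{i+1}-x_i,\ y_i-\tfrac12\tanh\theta\,(x_i+x_{i+1})\big\rangle.$$
The terms containing $\kappa$ telescope. They are negligible, because $\kappa(|x_i|^2-d)$ also has fourth moment $O(L^2)$.

Given all the $x_i$, the $y_i$ are independent Gaussians with mean $\frac12\tanh\theta\,(x_i+x_{i+1})$ and covariance $I_d/c$. So the $\zeta_i$ are conditionally independent centered Gaussians, with variances
$$\sinh^2\theta\,|x_{i+1}-x_i|^2/c\ \overset{\rm law}=\ 4(1-1/c)\,\chi^2_d .$$
W.h.p. these variances are all $(v+o(1))L$, which gives the Brownian limit.

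Now start from $y_0\in\mathcal S$. Run a second chain with the same noise from $\chi_d\,y_0/|y_0|$, where $\chi_d$ is an independent chi variable. By rotation invariance, its norms and inner products have the stationary law. After $j$ steps the two chains differ by at most $r^j(L^{1/4}+\log L)$ w.h.p. Since $|\nabla w|=O(\sqrt L)$ on $\mathcal B^2$, their weights and heights differ by $O(L^{3/4})$. All the claims follow. ∎

We use two standard consequences of the eigenfunction expansion of Brownian motion killed outside an interval. As $\tau\to\infty$, each of the following events has probability $e^{-(\Gamma+o(1))\tau}$:

- **(B1)** The range over $[0,\tau]$ is at most $\omega$.
- **(B2)** The motion stays in $(-\omega/2,\omega/2)$ until time $\tau$ and ends in $(-\omega/4,\omega/4)$. This estimate is uniform over starting points in $[-\omega/4,\omega/4]$.

### 5.2 Upper Bound

**Proposition 5.2.** *If $\Gamma>\ell$, then $|\mathcal E|\le L^{O(1)}(R+H)$ w.h.p.*

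*Proof.* Call a path *narrow* if $\max_jS'_j-\min_iS_i\le W+1$. Subpaths of narrow paths are narrow. Choose $\epsilon>0$ with $\Gamma-2\epsilon>\ell\vee0$.

Divide the chain into blocks of $B=\lceil L\rceil+\lceil\tau L\rceil$ pairs, with $\tau$ a large constant. Suppose the point preceding a block lies in $\mathcal B$. By (10), after $\lceil L\rceil$ pairs the chain is within $o(1)$ of stationarity in total variation. By Lemma 5.1 and (B1), the block is then narrow with conditional probability at most $e^{-(\Gamma-\epsilon)B/L}$. Hence, for all $k$,
$$\lambda^k\,\mathbb Q[(1,\dots,k)\text{ is narrow and its points lie in }\mathcal B]\lesssim e^{-\epsilon k/L}.\tag{11}$$
We now count three kinds of objects, always on the event (9).

*Rises.* A *rise* is a path of gain at least $W$, all of whose proper subpaths have gain below $W$. In a rise with $k$ indices, $S'_j<W$ for $j<k$, and $S_i\ge0$ for all $i$. So its first $k-1$ indices form a narrow path. By (8) and (11), the expected number of rises is $O(LH)$.

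*Long narrow paths.* Let $k_0=\lceil L^3\rceil$. A narrow path $(1,\dots,k)$ has $S_1'-S_k\le W+1$, so
$$G\ge-W-1-w_{11}-w_{kk}\ge-O(L).$$
By (8) and (11), the expected number of narrow paths with $k_0$ indices is at most $n^{O(1)}e^{-\epsilon L^2}=o(1)$. We may assume there are none.

*Augmenting cycles with no rise.* In such a cycle every arc has gain below $W$. Thus $S_j'-S_i<W$ for $i\le j$, and $S_j'-S_i+G^\circ<W$ for $i>j$. Since $G^\circ\ge0$, the path obtained by opening the cycle anywhere is narrow. By (8) and $\mathbf 1\{G^\circ\ge0\}\le e^{G^\circ/2}$, the expected total length of these $k$-cycles is at most
$$\lambda^k\,\mathbb E_{\mathbb Q}\big[K(y_k,x_1);\ \text{narrow, with points in }\mathcal B\big].$$
For $k\le2\lceil L\rceil$, this is at most $N_k=O(R)$. For larger $k$, drop the constraints on the last $\lceil L\rceil$ pairs and integrate them out. Then (10) and (11) give the bound $O(e^{-\epsilon k/L})$. The sum over $k$ is $O(LR)$.

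It remains to bound the length of an augmenting cycle that contains $j\ge1$ rises. Consider first an arc of $k_0^2$ indices with no rise, and let $\underline S_i=\min_{i'\le i}S_{i'}$. Then $S_i'<\underline S_i+W$ throughout the arc. No run of $k_0$ consecutive indices is narrow, so $\underline S$ drops by more than $1$ over each such run. The gain of the arc, together with its outgoing link, is therefore at most $W-k_0+C_0L\le-1$.

Cut the cycle into arcs of $k_0^2$ indices and one shorter remainder. At most $j+1$ pieces contain a rise or are the remainder, and each of these contributes $O(Lk_0^2)$ to the gain. Since the total gain is nonnegative, there are $O(jLk_0^2)$ other pieces. So the cycle has length $O(jL^{13})$. Summing over the cycles of $\widehat\pi$ and applying Markov's inequality completes the proof. ∎

### 5.3 Lower Bound

**Proposition 5.3.** *If $\Gamma<\ell$ and $H/R\ge n^{\Omega(1)}$, then every estimator makes at least $H/L^{O(1)}$ errors w.h.p.*

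*Proof.* We construct a function $\Phi$ to use in Lemma 4.4. Choose $\epsilon>0$ with $\Gamma+2\epsilon<\ell$. Let $B=\lceil\tau L\rceil$ for a large constant $\tau$, and divide $k=B\lceil L^2\rceil$ pairs into blocks of $B$. Call a block *good* if:

- all its points lie in $\mathcal S$;
- $S_i$ and $S_i'$ are within $W/2$ of $2\epsilon i/L$ at each of its indices;
- $S'_i$ is within $W/4$ of $2\epsilon i/L$ at its last index.

The line $2\epsilon i/L$ moves by only $O(1)$ within a block. So Lemma 5.1 and (B2) show that, after any history of good blocks, the next block is good with conditional $\mathbb Q$-probability at least
$$p_0=e^{-(\Gamma+\epsilon)B/L}\asymp1.$$
If blocks $1,\dots,j$ are all good, let $f_j$ be the reciprocal of the conditional probability that block $j$ is good. Otherwise let $f_j=0$. Then $f_j$ depends only on the first $j$ blocks, and $f_j\le1/p_0$. Its conditional mean is at most $1$ for every value of the earlier blocks. The product $f=\prod_jf_j$ has $\mathbb Q$-mean $1$. Set $\Phi=f\,d\mathbb Q/dP^{\otimes k}$.

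A path with $\Phi>0$ has gain $\Omega(L^2)$, so on the event (9) it closes into an augmenting cycle. Each of its subpaths with $j$ indices has gain $g\le W+2\epsilon j/L$. Since $\lambda\ge e^{(\Gamma+2\epsilon)/L}$, this gives
$$\lambda^{-j}\,p_0^{-j/B}\,e^{g/2}\le e^{W/2}.\tag{12}$$

*Step 1: Marginals.* Take a set of positions in the sequence $x_1,y_1,\dots,x_k,y_k$ that is a union of $h\ge1$ intervals and meets $l$ blocks. We claim that the marginal densities on these positions satisfy
$$\text{marginal of }f\mathbb Q\ \le\ C^hp_0^{-l}\cdot\text{marginal of }\mathbb Q.\tag{13}$$
We may assume that the values at these positions lie in $\mathcal S$, since otherwise the left side vanishes. Bound the factors $f_j$ of the $l$ blocks by $1/p_0$. Every other block lies inside a gap between intervals, or inside an initial or final gap. We integrate over the gaps from last to first.

Consider a gap between points $z$ and $z'$ that are $s$ steps apart. If it contains at most one whole block, its integral is at most $K^s(z,z')/p_0$.

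Otherwise, bound the factor of its last whole block by $1/p_0$, and integrate out everything in the gap after the preceding block. That block ends in $\mathcal S$, so (10) bounds the resulting kernel by $2$. The remaining blocks, taken in reverse order, each integrate to at most $1$. Since $K^s(z,z')\ge1/2$ by (10), the gap contributes at most $4K^s(z,z')/p_0$.

These bounds are uniform in all earlier variables. In the same way, the initial and final gaps contribute $O(1)$. This proves (13).

*Step 2: Bridges.* Under the tilt by $\Phi$, the first $k$ pairs have law $f\mathbb Q$, and the other pairs are independent with law $P$. Let $i,j\in[k]$ and let $s\le2k$ be odd. Exclude the cases in which $s=1$ and $j\in\{i,i+1\}$.

The points $y_i$ and $x_j$ are $s'=|2(j-i)-1|$ steps apart in the chain, and $s+s'\ge4$. By (13),
$$\mathbb E^\Phi K^s(y_i,x_j)\lesssim\operatorname{Tr}K^{s+s'}\le R.$$
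So, with tilted probability at least $1/2$,
$$K^s(y_i,x_j)\le Ck^3R\quad\text{for all such }i,j,s.\tag{14}$$

*Step 3: Overlaps.* Condition on the first $k$ pairs, and assume (14). Given a path $I$ meeting $[k]$, divide its entries from $[k]$ into maximal runs of the form $i,i+1,\dots,i'$. Suppose there are $h$ runs, with lengths $j_1,\dots,j_h$ and gains $g_1,\dots,g_h$. There are at most $k^{3h}$ ways to choose the runs and their places in $I$. For each of them, there are at most $n^{k-\sum j_e}$ ways to choose the other entries.

The conditional mean of $\Phi_I$ is the marginal density of $f\mathbb Q$ at the places of the runs, taken relative to the product of copies of $P$. Under $\mathbb Q$, that density has two kinds of factors. By (8), run $e$ contributes $(n/\lambda)^{j_e}e^{g_e/2}/N_0$. Each two consecutive runs contribute a factor $K^s(y_i,x_j)$, which is covered by (14) because the runs are maximal and disjoint.

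Run $e$ meets at most $j_e/B+2$ blocks. Combining (12), (13) and (14) therefore gives
$$\mathbb E^\Phi[Y\mid\text{first }k\text{ pairs}]\le\sum_{h\ge1}\Big(\frac{Ck^3}H\Big)^h(Ck^3R)^{h-1}\lesssim\frac{k^3}H,$$
where we used $k^6R=o(H)$.

By Jensen's inequality and Lemma 4.4, $\mathbb EM\gtrsim H/k^3\gg k$. Chebyshev's inequality then gives $M\gtrsim H/k^3$ w.h.p. Lemma 4.3 completes the proof. ∎

## 6 Proofs of the Main Theorems

It suffices to prove each claim along a further subsequence of any given subsequence. We may therefore assume that all parameters below have limits in $[-\infty,\infty]$, and that one of the listed cases holds for all $n$. Let $a=\lim d/L$.

### 6.1 Order of the Error: Proof of Theorem 1.3

*Case 1: $d$ is bounded and $c^d\asymp n$.* By Corollary 3.2 and (5), $m\asymp m_2\asymp N_3\asymp n$. Part 1 is trivial, Part 2 follows from Proposition 4.5(a), and Part 3 does not apply.

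*Case 2: $c\le b$, outside Case 1.* Only Part 2 needs proof. Use the split with $\delta=0$, so that $Q=P$ and $T^2=nc^de^{-t}$. If $c^d=o(n)$, take $t=0$. Otherwise $d\to\infty$ and $D\to\infty$, and we take $t=7$. In both situations $\mu\sim n/2$ and eventually $\mu\ge10T$, so Lemma 4.1 applies.

*Case 3: $\lambda\to0$.* Here $m=m_2$, and Corollary 3.2 gives $\mathbb E|\mathcal E_3|=o(m_2)$. Part 1 follows from (4).

If $m_2\to\infty$, then $D^2\lesssim d\wedge L$, and (5) gives $N_3/m_2\lesssim\lambda De^{-dr^4/3}$. This tends to $0$ when $a<\infty$, because then $r\gtrsim1$. It also tends to $0$ when $a=\infty$, because the absence of a critical subsequence forces $\lambda\le n^{-\Omega(1)}$. Proposition 4.5 gives Parts 2 and 3.

In the remaining cases, $c>b$ and $\lambda\gtrsim1$. Then $n<c^d\le2^dn/\lambda$, so outside Case 1 we have $d\to\infty$ and $D\to\infty$. Also $N_2\ge\lambda^2$, so $D^2=O(L)$ and $1/n=o(m_2)$. Finally, (5) shows that
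$$b/c\le2/3\quad\Longrightarrow\quad N_3\le(8/9)^dN_2=o(m_2).\tag{15}$$

*Case 4: $\lambda>1$ and $\lim\alpha_*<1/2$.* For each fixed $\kappa\in(0,\frac12]$,
$$\mathbb E|\mathcal E_3|\le(C\kappa+o(1))\,m_2+O_\kappa(m_\infty).\tag{16}$$
If $\Delta_*\ge1$, this is Proposition 3.4. If $\Delta_*<1$, it is trivial, because then $\cosh^d\delta_*=O(1)$ and $m_\infty\asymp n$. Part 1 follows. If $m_2=O(m_\infty)$, Part 2 follows from Proposition 4.2.

Suppose instead that $m_\infty=o(m_2)$. We claim that $b/c\le2/3$. Put $z=\tanh^2\delta_*$, so that $c/b=1+\tanh\phi_*\tanh\delta_*\ge1+z$. If the claim failed, we would have $z\le1/2$, and hence
$$\frac{N_2}{\cosh^d\phi_*}=\Big(\frac{b\cosh\delta_*}c\Big)^d\le\big((1-z)(1+z)^2\big)^{-d/2}\le(1+z/4)^{-d/2}\le e^{-\Delta_*^2/9}.$$
This would give $m_2=O(m_\infty)$, a contradiction. So (15) applies. Letting $\kappa\to0$ in (16) gives $\mathbb E|\mathcal E_3|=o(m_2)$, and Proposition 4.5 gives Parts 2 and 3.

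*Case 5: $\lambda\le1$ or $\alpha_*\to1/2$.* By (3) and $\lambda\gtrsim1$, we have $\log\lambda=o(d\wedge L)$. The sequence is not critical, so $a<a_0$. Hence $b\sim q^2$ and $\lim q>\frac{1+\sqrt5}2$. Since $c=2q^2-1$ and $N_2^{1/d}=b^2/c$, it follows that
$$\lim\frac bc<\frac23,\qquad \lim\frac q{N_2^{1/d}}=\lim\frac{2q^2-1}{q^3}<1,\qquad \lim\frac c{N_2^{1/d}}\le4.$$
Choose the split with $\sinh(\phi-\delta)=\eta\sinh\theta$, for a small constant $\eta>0$. It has $1-2\alpha=\eta$ and $\Delta\ge\alpha D\to\infty$. It eventually satisfies $\cosh\phi\cosh\delta\ge b$, because $2\cosh\phi\cosh\delta=c+\cosh(\phi-\delta)$ increases with $\phi-\delta$. Moreover,
$$\cosh^2\phi=\tfrac12\big(1+\cosh(\theta+\phi-\delta)\big)\le q^2+\eta c^2.$$
For small $\eta$, we conclude that $m_\infty\le\cosh^d\phi\le e^{-\Omega(d)}N_2=o(m_2)$. Proposition 3.4, with $\kappa$ arbitrarily small, gives $\mathbb E|\mathcal E_3|=o(m_2)$. All three parts now follow from (4), (15) and Proposition 4.5. ∎

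### 6.2 Polynomial Error Rate: Proof of Theorem 1.1

First suppose there is no critical subsequence. By Theorem 1.3 and Markov's inequality, it suffices to check that $1\vee m=n^{\gamma_n+o(1)}$. This is clear in Cases 1 and 2. In the other cases $1\vee m_2=(1\vee N_2)n^{o(1)}$, since $D^2=O(L)$ whenever $N_2\ge1$. It remains to compare $m_\infty$ with $N_\infty$:

- In Case 3, both vanish.
- In Case 4, both equal $n^{o(1)}\cosh^d\phi_*$. This follows from (3) and the bounds $1-1/c\le2r^2$ and $\Delta_*\le D$.
- In Case 5, both are at most $N_2$.

Now suppose the sequence is critical, and use the notation of Section 5. We have $c^d=(n/\lambda)(1+r^2)^d>n$. Write $R=n^{\gamma'+o(1)}$, where $\gamma'\ge0$. Then $N_2$ and $m_2$ are also $n^{\gamma'+o(1)}$.

If $\lambda>1$, then (3) gives $\phi_*-\delta_*=o(\theta)$, so $\cosh^d\phi_*=n^{1/2+o(1)}$. Let $\omega_*=\pi\sqrt{v/(2\ell)}$ if $\ell>0$, and $\omega_*=\infty$ otherwise. The definition of $N_\infty$ then gives
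$$\gamma_n\to\max\{\gamma',(1-\omega_*)/2\}.$$
Recall also that $H=n^{(1-\omega)/2+o(1)}$.

*Upper bound.* If $\omega_*>0$, apply Proposition 5.2 and let $\omega\uparrow\omega_*$. If $\omega_*=0$, apply Proposition 3.4 with $\phi=(1+\eta)\theta/2$, for a small constant $\eta>0$. This split eventually has $\phi\ge\phi_*$, $1-2\alpha\gtrsim\eta$ and $\Delta\ge1$. It gives $\mathbb E|\mathcal E|\lesssim m_2+n^{1/2+O(\eta)}$, and we let $\eta\downarrow0$.

*Lower bound.* By (5), $N_3\le\lambda N_2$. So if $\gamma'>0$, Proposition 4.5(a) shows that every estimator has rate at least $\gamma'-o(1)$ w.h.p.; if $\gamma'=0$, this is trivial. If $(1-\omega_*)/2>\gamma'$, then Proposition 5.3 applies to every $\omega$ slightly larger than $\omega_*$. Letting $\omega\downarrow\omega_*$ completes the proof. ∎
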